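# Limits on the LSND Signal for Any Number of Neutrinos, with Decoherence and Decay

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine how large the LSND probability can be when neutrinos mix, decohere and decay invisibly. We assume only a Lindblad evolution in $L/E$ that regenerates no flux. The number of states and their spectrum are arbitrary. An exact inequality bounds the appearance probability by the averaged reactor deficit, the muon deficit and the loss of electron–muon coherence. It is saturated both by the three-neutrino LSND scheme and by 3+1 mixing. The coherence term can be eliminated once long baseline appearance exceeds a sharp threshold. The 3+1 relation between appearance and disappearance then becomes an upper bound for the whole class, up to explicit corrections. With only three neutrinos, the atmospheric and solar oscillations force the signal to vanish as the short and long scales separate.

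## 1 Introduction

LSND reported a mean $\bar\nu_\mu\to\bar\nu_e$ probability of $(0.264\pm0.067\pm0.045)\%$ at $L/E\sim1$ m/MeV [1]. The solar and atmospheric splittings are too small to produce it. MicroBooNE excludes the corresponding region of the 3+1 model at 95% CL [2], while the first data of the direct test JSNS² are not decisive (see the review [3]). Any explanation must produce appearance without much disappearance.

Two kinds of spectra have been tried: (i) those that separate $\nu_e$ from $\nu_\mu$ by a large mass gap, and (ii) those that add heavy, mostly sterile states. Barenboim, Dighe and Skadhauge [4] showed that a three-neutrino spectrum of the first kind, their scheme II, fitted the LSND, atmospheric and CHOOZ data of 2001. Its appearance amplitude is of first order in the reactor deficit and could reach 0.1. This spectrum has no solar splitting and was ruled out by KamLAND [5]. Its 2+2 extension is also excluded [6].

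In spectra of the second kind, appearance is of second order. This suppression was noticed for three neutrinos in [7] and derived for 3+1 mixing in [8, 9]. Cauchy–Schwarz bounds for four neutrinos appear in [10]. The most general published relation we know is that of Giunti and Zavanin [11]. It holds for each heavy mass eigenstate of a $3+N_s$ scheme, and it presupposes that spectrum and unitary evolution.

Later proposals have given up unitarity. Decoherence among three neutrinos was invoked in [12, 13]. In a global 3+1 fit, wave packet damping and invisible decay lowered the appearance–disappearance tension from $4.9\sigma$ to $3.4\sigma$ and $3.7\sigma$ [14]. Such models have been examined one at a time. We know of no result that says whether some other form of damping could remove the suppression.

We answer this question without choosing a spectrum or a dissipator. Let $x=L/E$, and let $d_\alpha$ be the disappearance probabilities. To leading order our bound is

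$$P_{\mu e}(x)\lesssim \tfrac12\,\bar d_e\left[d_\mu(x)+\kappa(x)+\frac{2x}{X}\right].\tag{1}$$

Here $\bar d_e$ is the reactor deficit averaged over a window of any width $X$, and $\kappa$ measures the loss of $e$–$\mu$ coherence. None of the three coefficients can be lowered. Sterile neutrinos work through the first term, and scheme II through the second.

The proofs use a quantitative form of the fact that fixed points of a unital channel commute with its Kraus operators [15]. Other approximate forms of this fact are given in [16]. All the estimates we need are derived below.

Sec. 2 contains the exact bounds and the models that attain them. Sec. 3 applies them to three neutrinos and to the LSND rate, and shows how they can be evaded. Sec. 4 is a summary.

## 2 Bounds on the appearance probability

Our aim in this section is to bound $P_{\mu e}$ by other flavour probabilities. The neutrino space has any finite dimension $N$, and no bound in this section depends on $N$. The flavour states $e,\mu,\tau$ are orthonormal. In vacuum the density matrix evolves by $T_x=e^{x\mathcal L}$, where [17]

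$$\mathcal L\rho=-i[H,\rho]-\tfrac12\{\Gamma,\rho\}+\sum_n\left(D_n\rho D_n^\dagger-\tfrac12\{D_n^\dagger D_n,\rho\}\right).$$

The Hermitian matrix $H$, the decay matrix $\Gamma\ge0$ and the $D_n$ need not commute. We impose one condition,

$$\sum_n[D_n,D_n^\dagger]\le\Gamma .\tag{2}$$

It states that $\mathcal L(1)\le0$, so that $T_x(1)\le1$. It allows any invisible decay and any Hermitian $D_n$. For $\Gamma=0$ it is the usual requirement that entropy does not decrease. Neutrinos and antineutrinos are treated separately, so neither CP nor CPT is assumed.

At a given $x$ we write

$$T_x\rho=\sum_jK_j\rho K_j^\dagger,\qquad \sum_jK_j^\dagger K_j\le1,\qquad\sum_jK_jK_j^\dagger\le1 .\tag{3}$$

The adjoint $S_x\rho=\sum_jK_j^\dagger\rho K_j$ is a semigroup with the same properties. For a list $z=(z_j)$ of numbers or vectors we put $\|z\|^2=\sum_j|z_j|^2$. Then

$$P_{\alpha\beta}=\|(\langle\beta|K_j|\alpha\rangle)\|^2,\qquad d_\alpha=1-P_{\alpha\alpha}.$$

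The data enter through the averages

$$\bar P_{\alpha\beta}(y)=\int_0^\infty\frac{dt}{X}\,e^{-t/X}P_{\alpha\beta}(y+t),\qquad \bar d_\alpha=1-\bar P_{\alpha\alpha}(0).$$

When $\bar d_\alpha<1/2$ we define $a_\alpha<1/2$ and three auxiliary quantities by

$$2a_\alpha(1-a_\alpha)=\bar d_\alpha,\qquad \sin^2\theta_\alpha=a_\alpha,\qquad \eta_\alpha=\frac{e^{x/X}-1}{1-2\bar d_\alpha},\qquad \zeta_\alpha=\sqrt{\eta_\alpha\bar d_\alpha}.$$

In the 3+1 model with averaged oscillations, $a_\alpha=|U_{\alpha4}|^2$. Here it is defined by the data alone.

For a unit vector $v$, define its list of survival amplitudes and its loss:

$$c(v)=(\langle v|K_j|v\rangle),\qquad h(v)=1-\|c(v)\|^2 .$$

Thus $h(\alpha)=d_\alpha$. We write $h_t(v)$ for the loss at a distance $t$ other than $x$. With $Q_v=1-|v\rangle\langle v|$, Eq. (3) gives

$$\|(Q_vK_jv)\|^2\le h(v),\qquad \|(Q_vK_j^\dagger v)\|^2\le h(v).\tag{4}$$

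The coherence loss is

$$\kappa=\|c(e)-c(\mu)\|^2=P_{ee}+P_{\mu\mu}-2\,\mathrm{Re}\,\langle e|T_x(|e\rangle\langle\mu|)|\mu\rangle .$$

The angle between unit vectors $v$ and $w$ means $\arccos|\langle v|w\rangle|$. It obeys the triangle inequality.

We need three lemmas. The first says that nearly stationary states which overlap must evolve in phase.

**Lemma 1.** If $v$ and $w$ make an angle $\varphi<\pi/2$, then

$$\|c(v)-c(w)\|\le\left(\sqrt{h(v)}+\sqrt{h(w)}\right)\tan\varphi .$$

*Proof.* We expand one matrix element in two ways:

$$\langle w|K_j|v\rangle=c_j(v)\langle w|v\rangle+\langle Q_vw|Q_vK_jv\rangle=c_j(w)\langle w|v\rangle+\langle Q_wK_j^\dagger w|Q_wv\rangle .$$

Now use (4), with $|Q_vw|=|Q_wv|=\sin\varphi$ and $|\langle w|v\rangle|=\cos\varphi$. ∎

The second lemma produces nearly stationary states by averaging.

**Lemma 2.** Let $R\ge0$, $\mathrm{tr}\,R\le1$, and $F=\int_0^\infty(dt/X)\,e^{-t/X}S_tR$. Suppose the largest eigenvalue $p$ of $F$ exceeds $1/2$, and let $v$ be its eigenvector. Then

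$$(2p-1)\,h(v)\le e^{x/X}\int_0^x\frac{dt}{X}\,e^{-t/X}\big(\langle v|S_tR|v\rangle-p\big)\le(e^{x/X}-1)(1-p).\tag{5}$$

*Proof.* Since $\mathrm{tr}\,F\le1$, we have $F\le p|v\rangle\langle v|+(1-p)Q_v$. By (4),

$$\langle v|S_xF|v\rangle\le p\,(1-h(v))+(1-p)\,h(v)=p-(2p-1)h(v).$$

The semigroup law gives

$$F=e^{-x/X}S_xF+\int_0^x\frac{dt}{X}\,e^{-t/X}S_tR .$$

Taking the expectation value in $v$ yields the first inequality. The second follows from $\langle v|S_tR|v\rangle\le1$. ∎

The third lemma places such a state close to each flavour.

**Lemma 3.** Take $R=|\alpha\rangle\langle\alpha|$ with $\bar d_\alpha<1/2$. Let $\theta$ be the angle between $\alpha$ and $v$, and put $s=\sin\theta\cos\theta$. Then $\theta\le\theta_\alpha$, $h(v)\le\zeta_\alpha^2$, and

$$\sqrt{h(v)}\le\sqrt{\eta_\alpha(\bar d_\alpha-2s^2)}+2\eta_\alpha s .\tag{6}$$

*Proof.* We drop the index on $\bar d$, $\eta$ and $\zeta$. Since $p\ge\langle\alpha|F|\alpha\rangle=1-\bar d$, Lemma 2 applies and gives $h(v)\le\zeta^2$. Also $1-\bar d\le p\cos^2\theta+(1-p)\sin^2\theta$, which is

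$$(2p-1)\cos2\theta\ge1-2\bar d>0 .\tag{7}$$

In particular $\theta<\pi/4$. Write $\alpha=\cos\theta\,v+\sin\theta\,u$ with $u\perp v$. By (4), with $h_t=h_t(v)$,

$$\langle v|S_tR|v\rangle\le\left(\cos\theta\sqrt{1-h_t}+\sin\theta\sqrt{h_t}\right)^2\le\cos^2\theta+2s\sqrt{h_t}.\tag{8}$$

Insert this in (5), divide by $x$ and let $x\to0$. The left side is non-negative and $h_t\to0$, so $p\le\cos^2\theta$. With (7) this gives $\cos^22\theta\ge1-2\bar d$. Hence $2s^2\le\bar d$ and $\theta\le\theta_\alpha$.

Eq. (7) also implies $1/(2p-1)\le1/(1-2\bar d)$ and

$$\frac{\cos^2\theta-p}{2p-1}=\frac{\cos^22\theta}{2(2p-1)\cos2\theta}-\frac12\le\frac{\bar d-2s^2}{1-2\bar d}.$$

Let $h_*=\max_{t\le x}h_t$. Applying (5) and (8) where the maximum is reached, we find

$$h_*\le\eta\left(\bar d-2s^2+2s\sqrt{h_*}\right).$$

Solving this quadratic inequality for $\sqrt{h_*}$ gives (6). ∎

Lemmas 2 and 3 hold equally with $T$ in place of $S$.

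Some care is needed in using what follows. The bounds relate true probabilities, so flux uncertainties must be included in the inputs. If $\mathcal L$ depends on energy, the bounds hold at each fixed energy, and experiments at different energies cannot be combined.

### 2.1 Bound from the disappearance data (all schemes)

**Theorem 1.** If $\bar d_e<1/2$, then for all $x$ and $X$

$$P_{\mu e}\le a_e\left[\left(\sqrt\Delta+2\eta_e\right)^2+2\eta_e\right],\qquad \Delta=d_\mu+\left[\sqrt\kappa+\tan\theta_e\left(\sqrt{d_e}+\zeta_e\right)\right]^2 .\tag{9}$$

*Proof.* Let $v$, $\theta$ and $s$ be as in Lemma 3 for $\alpha=e$. For a unit vector $z$ put $D(z)=\|((K_j-c_j(z))\mu)\|$. Separating the component along $\mu$ and using (4),

$$D(z)^2\le d_\mu+\|c(\mu)-c(z)\|^2 .\tag{10}$$

Because $e\perp\mu$, the appearance amplitudes equal $\langle e|K_j-c_j(v)|\mu\rangle$. Write $e=\cos\theta\,v+\sin\theta\,u$. The $v$ component is bounded by (4), and the $u$ component by $D(v)$. Therefore

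$$\sqrt{P_{\mu e}}\le\sqrt{h(v)}+\sin\theta\,D(v).\tag{11}$$

Lemma 1 gives $\|c(e)-c(v)\|\le\tan\theta_e(\sqrt{d_e}+\zeta_e)$. With (10) and the definition of $\kappa$, this shows $D(v)^2\le\Delta$. We now use (6) and $\sin\theta\le s/\cos\theta_e$:

$$\sqrt{P_{\mu e}}\le\sqrt{2\eta_e}\,\sqrt{\bar d_e/2-s^2}+s\left(2\eta_e+\frac{\sqrt\Delta}{\cos\theta_e}\right).$$

The Cauchy–Schwarz inequality eliminates $s$:

$$P_{\mu e}\le\frac{\bar d_e}{2}\left[2\eta_e+\left(2\eta_e+\frac{\sqrt\Delta}{\cos\theta_e}\right)^2\right].$$

Since $\bar d_e/2=a_e\cos^2\theta_e$, Eq. (9) follows. ∎

If $\bar d_e$, $d_e$, $d_\mu$, $\kappa$ and $x/X$ are all $O(\epsilon)$, Eq. (9) reduces to (1) with an error $O(\epsilon^{5/2})$. The right side of (9) is concave in $(d_e,d_\mu,\kappa)$. It therefore also holds for flux-averaged probabilities, with $\eta_e$ and $\zeta_e$ evaluated at the largest $x$.

Let us show that the bound is attained. For a projector $\Pi$ consider

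$$\mathcal L\rho=-i\omega[\Pi,\rho]-\gamma[\Pi,[\Pi,\rho]] ,\tag{12}$$

with $\gamma\ge0$ and $(\omega,\gamma)\ne(0,0)$. Put $m_\alpha=\langle\alpha|\Pi|\alpha\rangle$ and $q=2(1-e^{-\gamma x}\cos\omega x)$. Then

$$d_\alpha=m_\alpha(1-m_\alpha)\,q,\qquad \kappa=(m_\mu-m_e)^2q,\qquad P_{\mu e}=|\langle e|\Pi|\mu\rangle|^2q .$$

Take $m_e<1/2$, $m_e\le m_\mu$ and $X\to\infty$. Then $a_e=m_e$, $\eta_e=\zeta_e=0$ and $\Delta=m_\mu q$. If $\Pi$ has rank one, $P_{\mu e}=m_em_\mu q$, so (9) is an equality at every $x$.

This family joins the two kinds of spectra. Small $m_\mu$ is 3+1 mixing, with or without dephasing. The value $m_\mu=1-m_e$ is scheme II with $U_{\tau3}=0$. The best fit of [4] has $|U_{e3}|^2=0.98$ and $|U_{\mu3}|^2=0.0196$. Taking $\Pi=1-|\nu_3\rangle\langle\nu_3|$, we find that its LSND probability is 98% of the bound.

The last term of (1) is needed as well. Incoherent $e\leftrightarrow\mu$ exchange at a rate $g$ has $\kappa=0$ and $P_{\mu e}=d_e=d_\mu=(1-e^{-2gx})/2$. For $gx\ll gX\ll1$ this gives $P_{\mu e}\simeq\bar d_e\,x/X$, which saturates that term.

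### 2.2 Bound including the long baseline data (coherent schemes)

Flavour beams do not measure $\kappa$ directly, but long baseline appearance can take its place. Let $F$ be the operator of Lemma 2 for $R=|e\rangle\langle e|$, and put $F(y)=S_yF$. Then

$$\langle\beta|F(y)|\beta\rangle=\bar P_{\beta e}(y).$$

Let $p_0>1/2$ be a lower bound on the largest eigenvalue of $F(y)$. This eigenvalue cannot increase with $y$, because $S_t(1)\le1$. One may therefore take $p_0=\bar P_{ee}(y')$ for any $y'\ge y$, for instance at the revival seen by KamLAND.

**Theorem 2.** Suppose that $\bar d_e,\bar d_\mu<1/2$, and that at some $y$

$$\bar P_{\beta e}(y)>1-p_0+(2p_0-1)\,a_\beta\qquad\text{for }\beta=e,\mu .\tag{13}$$

Define

$$b_\beta=\min\left\{\frac12,\ \frac{\bar P_{\beta e}(y)-1+p_0}{2p_0-1}\right\},\qquad \varphi_\beta=\theta_\beta+\arccos\sqrt{b_\beta},\qquad \zeta_0^2=(e^{x/X}-1)\frac{1-p_0}{2p_0-1}.$$

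Then $\varphi_\beta<\pi/2$, and

$$\sqrt{P_{\mu e}}\le\sqrt{\frac{a_e\,d_\mu}{1-a_\mu}}+\zeta_e+\sqrt{a_e}\left[\zeta_\mu\tan\theta_\mu+\sum_{\beta=e,\mu}(\zeta_\beta+\zeta_0)\tan\varphi_\beta\right].\tag{14}$$

*Proof.* Let $v$ and $w$ be the vectors of Lemma 3 for $e$ and $\mu$. By (10) and Lemma 1,

$$D(w)\le\sqrt{d_\mu+\tan^2\theta_\mu\left(\sqrt{d_\mu}+\zeta_\mu\right)^2}\le\sqrt{\frac{d_\mu}{1-a_\mu}}+\zeta_\mu\tan\theta_\mu .$$

Since $D(v)\le D(w)+\|c(v)-c(w)\|$, Eq. (11) gives

$$\sqrt{P_{\mu e}}\le\zeta_e+\sqrt{a_e}\left[\sqrt{\frac{d_\mu}{1-a_\mu}}+\zeta_\mu\tan\theta_\mu+\|c(v)-c(w)\|\right].\tag{15}$$

It remains to bound the last term. Let $z$ be the leading eigenvector of $F(y)$, with eigenvalue $p\ge p_0$. Lemma 2 with $R=S_y(|e\rangle\langle e|)$ gives $h(z)\le\zeta_0^2$.

Put $b=|\langle\beta|z\rangle|^2$. If $b<1/2$, then

$$\bar P_{\beta e}(y)\le pb+(1-p)(1-b)\le1-p_0+(2p_0-1)\,b .$$

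Thus $b\ge b_\beta$ in all cases. The angle from $z$ to $v$ is therefore at most $\varphi_e$, and the angle from $z$ to $w$ is at most $\varphi_\mu$. Condition (13) says that $b_\beta>a_\beta$, which is $\varphi_\beta<\pi/2$. Applying Lemma 1 to the pairs $(v,z)$ and $(z,w)$ turns (15) into (14). ∎

Every term of (14) after the first is $O(\sqrt{x/X})$ for fixed values of the averages. When the scales separate we are left with

$$P_{\mu e}(x)\le\frac{a_e\,d_\mu(x)}{1-a_\mu}.\tag{16}$$

This is the exact 3+1 relation, now as an upper bound for any spectrum and any damping allowed by (2). The rank-one models (12) with $m_e,m_\mu<1/2$ give equality. For small mixings they also meet (13), once a sufficiently slow rotation of the light states is added that carries $e$ halfway to $\mu$.

The threshold (13) cannot be lowered. Scheme II with $U_{\tau3}=0$ and $X\to\infty$ has $a_e=a_\mu=a$, largest eigenvalue $p_0=1-a$, and $\bar P_{\mu e}=2a(1-a)$. It satisfies (13) for $\beta=e$ and lies exactly on the threshold for $\beta=\mu$. It violates (16) by the factor $(1-a)/a$.

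For $p_0=0.9$ and $a_\beta=0.05$ the threshold is 0.14. The standard oscillation pattern clears it, since $P_{ee}$ and $P_{\mu e}$ are both near $1/3$ on the flank of the first solar dip. That value of $P_{\mu e}$ is at present inferred and has not been measured directly in vacuum.

In the customary short baseline approximation, condition (13) is not needed. There all states of a light subspace are stationary, and that subspace contains more than half of $e$ and of $\mu$. Each $K_j$ then acts on it as a number. Let $X\to\infty$, assuming that the limiting $\bar d_e$ and $\bar d_\mu$ stay below $1/2$. Any limits of $v$ and $w$ have zero loss. They also overlap the light components of $e$ and $\mu$ respectively, because all the angles involved are below $\pi/4$. Lemma 1 gives $c(v)=c(w)$, and (15) reduces exactly to (16).

## 3 Separating the schemes

The results above leave room for a first-order signal only if $\nu_e$ and $\nu_\mu$ lose coherence, or if the conversion keeps growing across the window $X$. We now examine what the data imply.

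### 3.1 Three neutrinos

For three states, damping cannot rescue scheme II or any other scheme. The argument needs no long baseline $\nu_e$ appearance.

**Theorem 3.** Let $N=3$, and suppose that for some $X$:

- (a) $\bar d_e\le0.1$ and $\bar d_\mu\le0.1$;
- (b) $\bar P_{\mu\tau}(y_1)\ge0.8$ for some $y_1$;
- (c) $\bar P_{ee}(y_2)\le0.4$ and $\bar P_{ee}(y_3)\ge0.7$ for some $y_2<y_3$.

Then $P_{\mu e}(x)\le C\,x/X$, where $C$ is an absolute constant.

The standard atmospheric and solar oscillations satisfy these conditions with $X\approx50$ m/MeV.

*Proof.* We may assume $x\le X$. Let $v(y)$, for $y\le y_2$, be the leading eigenvector of $F(y)$. Let $w(y)$, for $y\le y_1$, be that of $\int_0^\infty(dt/X)\,e^{-t/X}T_{y+t}(|\mu\rangle\langle\mu|)$. The leading eigenvalues do not increase with $y$, so they are at least 0.7 by (b) and (c). They are therefore simple, and both paths of rays are continuous. By Lemma 2, every point on them has $h\le\zeta^2=\frac34(e^{x/X}-1)$.

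We first show that $c$ is nearly constant along each path. Choose on the path a maximal set of points with mutual angles at least $\pi/8$. Its size is at most an absolute constant $M$, since the rays of $\mathbb C^3$ form a compact space. The open balls of radius $\pi/8$ around these points cover the path, which is connected. Any two points of the path are thus joined by at most $M+1$ steps along it, each of angle below $\pi/4$. By Lemma 1, their lists $c$ differ by at most $2(M+1)\zeta$.

Together with (4), this shows that every point $z$ of a path starting at $z_0$ satisfies

$$\|((K_j-c_j(z_0))z)\|=O(\zeta).\tag{17}$$

By Lemma 3, $v(0)$ and $w(0)$ lie within $13.3^\circ$ of $e$ and $\mu$. Condition (c) gives $|\langle e|v(y_2)\rangle|^2\le4/7$. Condition (b) gives $|\langle\tau|w(y_1)\rangle|^2\ge0.8$. Each path therefore moves by more than $25^\circ$, and so contains a point at exactly $25^\circ$ from its start. By linearity, (17) holds for all unit vectors in the two-dimensional subspace spanned by that point and $z_0$.

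Two such subspaces of $\mathbb C^3$ share a unit vector. Hence $\|c(v(0))-c(w(0))\|=O(\zeta)$. Eq. (17) then holds with the single list $c(v(0))$ for $v(0)$, $w(0)$ and $w(y_1)$.

With suitable phases, the squared distances of these three vectors from $e$, $\mu$ and $\tau$ add up to less than $1/3$. They thus form a basis whose inverse matrix has norm below 3. So (17) extends to $z=\mu$, and $P_{\mu e}\le D(v(0))^2=O(\zeta^2)$. ∎

We have not optimized $C$. Theorem 3 is a scaling law and does not by itself give a confidence limit.

### 3.2 Short baseline experiments

To illustrate the size of the bounds we take the LSND central value, $\langle P_{\mu e}\rangle=0.00264$. Brackets denote the average over the LSND flux. A recent reactor analysis finds a rate deficit of about $0.045\pm0.02$ for its newest flux model [18].

In the short baseline approximation, $\bar d_e=0.045$ gives $a_e=0.023$. Eq. (16) then requires

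$$\langle d_\mu\rangle\ge0.11\,(1-a_\mu).$$

About a tenth of the $\bar\nu_\mu$ flux must disappear at the $L/E$ of LSND, whatever the number of sterile states and their damping.

Eq. (16) is linear, so it survives any smearing in $x$. It therefore covers both the wave packet model and the decay model of [14]. Damping can smooth spectral features and so relax the experimental limits on the deficits. It cannot increase the appearance rate allowed by given deficits.

Theorem 1 gives a condition with no assumption on the spectrum. Take $X=200$ m/MeV and $x\le1.7$ m/MeV. Standard oscillations contribute about 0.027 to $\bar d_e$, so we allow $\bar d_e\le0.08$ and $\langle d_e\rangle\le0.1$. Then $a_e\le0.0418$, $\eta_e\le0.0102$ and $\zeta_e\le0.0286$, and (9) requires

$$\langle d_\mu\rangle+\left(\sqrt{\langle\kappa\rangle}+0.072\right)^2\ge0.034 .$$

With negligible $\kappa$, a muon deficit of about 3% is still needed. These numbers follow from the stated inputs and are not the outcome of a fit.

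Each of our three assumptions on the evolution is necessary.

(i) *No regeneration.* Let a state $\nu_4\perp e$ decay to $e$ through the single operator $D=\sqrt\gamma\,|e\rangle\langle\nu_4|$, which violates (2). Then $d_e=0$, so the right side of (9) vanishes. Yet $P_{\mu e}=|U_{\mu4}|^2(1-e^{-\gamma x})$. This is the visible decay mechanism of [19].

(ii) *A constant generator.* Let the evolution be an $e$–$\mu$ rotation by the angle $\epsilon\sin kx$. Then $\kappa=0$ and $P_{\mu e}=d_e=d_\mu$, which is of order $\epsilon^2$. For $X\to\infty$, Eq. (9) would allow only $O(\epsilon^4)$.

(iii) *Scaling with $L/E$.* The soft decoherence model [13] has the form (12) with $\Pi=|\nu_3\rangle\langle\nu_3|$, and it saturates (9) at each energy. It escapes the accelerator limits on $d_\mu$ because its damping rate falls steeply with energy.

## 4 Summary

We have bounded the LSND probability for any number of neutrinos, with arbitrary masses, mixing, invisible decay and entropy-increasing decoherence. The exact inequality (9) contains the three-neutrino scheme of [4] and the 3+1 model as cases of equality. It identifies the loss of $e$–$\mu$ coherence as the source of the large signal in the former.

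Long baseline appearance above the sharp threshold (13) removes this possibility. The 3+1 relation (16) is then the best that any model in the class can achieve, up to the corrections in (14). This extends the known appearance–disappearance relation beyond unitary evolution and beyond an assumed spectrum. With three neutrinos, the atmospheric and solar oscillations leave only a signal of order $x/X$.

Suppose JSNS² confirms LSND, the standard long baseline pattern holds, and the measured deficits violate (14). Then neither more sterile states nor more damping will help. A Lindblad description of the signal would need regeneration, a varying background, or a departure from $L/E$ scaling.
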